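\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Quasi-polynomial bounds for additive equations in dense variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

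\begin{abstract}
Let $\bfP$ be a translation-dilation invariant system of $r$ forms in $d$ variables, of degree $k\geq 2$ and weight $K$, and let $\lambda_1,\dots,\lambda_s$ be nonzero integers with sum zero. Under the usual local solubility conditions, we show that a subset of $[N]^d$ of density $\delta$ contains at least $\exp(-C\log^{150}(2/\delta))N^{ds-K}$ solutions to $\sum_i\lambda_i\bfP(n_i)=0$, provided that $s>2r(k+1)$. For the curve $\bfP=(x,\dots,x^k)$ with $k\geq3$ we need only $s>k(k+1)$, which is the limit of the circle method. In particular, Henriot's density threshold $(\log N)^{-c}$ drops to $\exp(-c(\log N)^{1/150})$. Apart from the value of the absolute constant $150$, these bounds are best possible in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bfP=(P_1,\dots,P_r)$ be a system of linearly independent homogeneous polynomials in $\Z[x_1,\dots,x_d]$, of degrees $k_i\geq1$. Its degree is $k=\max k_i$ and its weight is $K=\sum k_i$. We assume throughout that $\bfP$ is translation-dilation invariant in the sense of Parsell, Prendiville and Wooley~\cite{PPW}. This means that
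\[
\bfP(x+v)=\bfP(v)+C(v)\bfP(x)
\]
for a lower unitriangular matrix $C(v)$ of integer polynomials. We fix nonzero integers $\lambda_1,\dots,\lambda_s$ with $\lambda_1+\dots+\lambda_s=0$. For $A\subset[N]^d$, we denote by $\calN(A)$ the number of solutions $(n_1,\dots,n_s)\in A^s$ to
\begin{equation}\label{eq:syst}
\lambda_1\bfP(n_1)+\dots+\lambda_s\bfP(n_s)=0 .
\end{equation}
We call the system locally soluble if it has a nonsingular solution over $\R$ and over every $\Q_p$. In that case $\calN([N]^d)$ has order $N^{ds-K}$ once $s$ is large enough, and our aim is to prove a comparable lower bound for every dense set $A$.

As in~\cite{PPW}, a solution is \emph{projected} if $n_1,\dots,n_s$ lie in an affine hyperplane, and it is a \emph{subset-sum} solution if a nonempty proper subsum of~\eqref{eq:syst} vanishes. We call a solution \emph{non-trivial} if it is of neither kind and the $n_i$ are distinct.

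For linear equations the subject begins with Roth's theorem~\cite{Roth}. It is now known, through the work of Schoen and Sisask~\cite{SS} in four or more variables and of Kelley and Meka~\cite{KM} in three, that density $\exp(-(\log N)^c)$ forces a non-trivial solution; see~\cite{Kos,FHHK} for counting versions. In higher degree, doubly logarithmic thresholds were found by Smith~\cite{Smith}, Keil~\cite{Keil} and Prendiville~\cite{Pre} for particular systems, and in~\cite{PPW} for all of them. Henriot~\cite{Hen0,Hen} lowered the threshold to $(\log N)^{-c}$, with $c$ depending on $\bfP$ and on the $\lambda_i$. He pointed out two shortcomings of his method: the exponent depends on the system, and the argument does not produce $c(\delta)N^{ds-K}$ solutions in a set of density $\delta$. He attributes the second question to Magyar.

Two recent developments bear on these points. Chow, Prendiville and Vazquez~\cite{CPV} used arithmetic regularity to prove $\calN(A)\gtrsim_\delta N^{s-3}$ for $\bfP=(x,x^2)$ and $s\geq7$, with no explicit dependence on $\delta$. A preprint of OpenAI~\cite{OAI} gives quasi-polynomial bounds in Szemer\'edi's theorem for each fixed length. This yields a quasi-polynomial threshold for~\eqref{eq:syst} when $d=1$, and similarly for systems invariant under all affine maps. However, the length needed depends on the system, and the solutions lying in progressions of bounded length are far fewer than $N^{ds-K}$. We use neither of these results.

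The following theorem is typical of what we prove.

\begin{theorem}[Polynomial surfaces]\label{thm:surf}
Suppose that $k\geq2$, that $s\geq 2r(k+1)+1$, and that~\eqref{eq:syst} is locally soluble. There are constants $C,c>0$, depending on $\bfP$ and the $\lambda_i$, such that for every $N\geq1$ and every $A\subset[N]^d$ of density $\delta>0$,
\begin{equation}\label{eq:count}
\calN(A)\geq\exp\big(-C\log^{150}(2/\delta)\big)\,N^{ds-K}.
\end{equation}
If also $s\geq 2d+3$, which is automatic when $r\geq d$, then $A$ contains a non-trivial solution as soon as
\begin{equation}\label{eq:dens}
\delta\geq 2\exp\big(-c(\log N)^{1/150}\big).
\end{equation}
\end{theorem}

This strengthens~\cite[Theorems~1.1 and~1.5]{Hen} and removes both shortcomings. It also replaces the condition $s>K^2+d$ imposed there by $s\geq2d+3$. The shape of the bounds is optimal: we show in Section~\ref{sec:quad} that the theorem becomes false if $150$ is replaced by any number less than $2$.

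To state our main result we need some exponential sums. For $a:[N]^d\to\mathbb{C}$ and $\xi\in\T^r$, let
\[
F_a(\xi)=\E_{n\in[N]^d}\,a(n)e(\xi\cdot\bfP(n)),\qquad F(\xi)=\E_{n\in[N]^d}\,e(\xi\cdot\bfP(n)).
\]
For $\omega\in(\Q/\Z)^r$ of order $q(\omega)$ and for $\beta\in\R^r$, let
\[
S(\omega)=\E_{n\in[q(\omega)]^d}\,e(\omega\cdot\bfP(n)),\qquad I(\beta)=\int_{[0,1]^d}e(\beta\cdot\bfP(x))\dd x .
\]
For a prime $p$, let $\sigma_u(p)$ be the sum of $|S(\omega)|^u$ over the $\omega\neq0$ whose order is a power of $p$.

\begin{definition}\label{def:adm}
An exponent $u>0$ is admissible if $I\in L^u(\R^r)$ and either $\sum_p\sigma_u(p)<\infty$ or $\sup_p p\,\sigma_u(p)<\infty$.
\end{definition}

Thus $u$ is admissible whenever the singular integral and the singular series in $u$ variables converge absolutely.

\begin{theorem}\label{thm:main}
Let $s\geq11$, and suppose that
\begin{enumerate}
\item[(H1)] $\calN([N]^d)\gtrsim N^{ds-K}$ for all large $N$;
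\item[(H2)] for some $0<s_0<s$ we have $\int_{\T^r}|F_a|^{s_0}\dd m\lesssim_\eps N^{-K+\eps}\|a\|_\infty^{s_0}$ for all $N$, $a$ and $\eps>0$, where $m$ is Lebesgue measure;
\item[(H3)] some even integer $u\leq s-5$ is admissible.
\end{enumerate}
Then~\eqref{eq:count} holds for every $A\subset[N]^d$ of density $\delta>0$. Consequently, if $Z\subset(\Z^d)^s$ contains $O(N^{ds-K-c'})$ solutions in $[N]^{ds}$ for some $c'>0$, then for a suitable $c>0$ every set satisfying~\eqref{eq:dens} contains a solution outside $Z$.
\end{theorem}

Hypotheses (H1) and (H2) are among those of Henriot's abstract theorem~\cite[Theorem~1.3]{Hen}. We do not need his truncated $L^2$ restriction estimate, nor any invariance of $Z$. In their place we have the purely local condition (H3).

The proof passes to a polynomial Bohr set on which the density of $A$ is nearly maximal, and does not subdivide that set into progressions. The main new step is Proposition~\ref{prop:restr}. It says that $A$ then obeys a restriction estimate in which the usual loss of a power of $1/\delta$ has almost disappeared. The method of Kelley and Meka does not give this directly, because $\bfP(A)$ is a very sparse subset of $\Z^r$ which is concentrated on a subvariety modulo every prime. We show that, inside a positive integral, the square of an exponential sum over $\bfP(A)$ may be replaced by the Fourier transform of a \emph{dense} subset of a linear Bohr set (Lemma~\ref{lem:densify}). The Kelley--Meka argument needs two dense sets, so this costs four variables and explains the form of (H3).

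For monomial curves the singular series converges with about half the variables that the minor arcs require, and the four variables can be spared.

\begin{theorem}[Monomial curves]\label{thm:curve}
Let $\bfP=(x,\dots,x^k)$ with $k\geq3$, let $s\geq k(k+1)+1$, and suppose that~\eqref{eq:syst} is locally soluble. Then the conclusions of Theorem~\ref{thm:surf} hold.
\end{theorem}

The range $s>2K$ is the limit of the circle method, whereas~\cite[Theorem~1.4]{Hen} required $s>2K+4$. For an arbitrary system, the circle method handles the complete box in $2\ell+1$ variables once one has the mean value estimate
\begin{equation}\label{eq:mv}
\int_{\T^r}|F|^{2\ell}\dd m\lesssim_\eps N^{-K+\eps}.
\end{equation}
Dense sets need at most six more.

\begin{theorem}[Systems with a mean value estimate]\label{thm:mv}
Suppose that~\eqref{eq:mv} holds for an integer $\ell\geq2$, that $s\geq2\ell+7$, and that~\eqref{eq:syst} is locally soluble. Then the conclusions of Theorem~\ref{thm:surf} hold.
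\end{theorem}

For the system of all monomials of degree at most $k$, the least such $\ell$ was determined by Guo and Zhang~\cite{GZ}. Our last application is quadratic.

\begin{theorem}[The parabola]\label{thm:parab}
Let $\bfP=(x_1,\dots,x_d,x_1^2+\dots+x_d^2)$ and $s\geq11$, and suppose that there are at least two $\lambda_i$ of each sign. Then~\eqref{eq:count} holds, and every set satisfying~\eqref{eq:dens} contains a solution in distinct points which is not a subset-sum solution.
\end{theorem}

We end with what we have not achieved. One would like Theorem~\ref{thm:main} for all $s\geq3$ and without (H3), and we have not been able to prove this. In particular we obtain nothing for the parabola with $s\leq10$, while the logarithmic bound of~\cite[Theorem~1.6]{Hen} needs only $7$, $5$ or $4$ variables, according to the dimension. The exponent $150$ has not been optimized.

\section{Notation}

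We write $e(x)=e^{2\pi ix}$ and $[N]=\{1,\dots,N\}$. The symbol $|\cdot|$ denotes the supremum norm on $\R^n$ and the induced distance to $0$ on $\T^n$. The letter $p$ denotes a prime. The constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on $\bfP$, on the $\lambda_i$ and on the constants in our hypotheses. They may change from line to line. We put $\lambda_0=1$ and $\lambda=\lambda_1\cdots\lambda_s$. An average $\E$ of a function of $n$ is over $[N]^d$ unless stated otherwise.

For finite $X\subset\Z^r$ we let $\mu_X=1_X/|X|$. For finitely supported $f$ on $\Z^r$ we let $\wt f(x)=f(-x)$ and $\wh f(\xi)=\sum_xf(x)e(\xi\cdot x)$. \emph{The measure $\mathrm{d}\xi$ on the frequency torus $\T^r$ is normalized to have total mass $N^K$}, and the norms $\|\cdot\|_v$ on $\T^r$ refer to it. Thus
\begin{equation}\label{eq:orth}
\int\prod_{i=1}^sF_{a_i}(\lambda_i\xi)\dd\xi=N^{K-ds}\sum a_1(n_1)\cdots a_s(n_s),
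\end{equation}
where the sum runs over the solutions of~\eqref{eq:syst} in $[N]^{ds}$. All other tori carry their Haar probability measure. If $\phi:\Z^r\to\T^D$ is a homomorphism and $m\in\Z^D$, we regard $m\cdot\phi$ as an element of $\T^r$.

A cube progression of step $q$ and side $N'$ is a set $v+q[N']^d$. The box $[N]^d$ is a disjoint union of such progressions and of a remainder of density at most $dqN'/N$. For all $v$ and $q$ there is an integer matrix $C_{v,q}$ with
\begin{equation}\label{eq:tdi}
\bfP(v+qn)=\bfP(v)+C_{v,q}\bfP(n).
\end{equation}

\section{Local moments and epsilon-removal}

For $\beta\in\R^r$ write $\beta_N=(\beta_iN^{-k_i})_{i\leq r}$. For $Q\geq2$, let
\[
\frakM(Q)=\{\omega+\beta_N: q(\omega)\leq Q,\ |\beta|\leq Q\}\subset\T^r .
\]
This set has measure $O(Q^{2r+1})$, and $\frakM(Q)-\frakM(Q)\subset\frakM(Q^2)$.

We use Weyl's inequality in the following form (the case of the circle, with equal side lengths, of~\cite[Theorem~8.6]{GT} and its erratum). If $|\E\, e(\sum_{j}\alpha_jn^j)|\geq\eta$ with $0<\eta<1/2$, the sum being over monomials of degree at most $k$, then there is $1\leq q\leq\eta^{-C}$ such that $q\alpha_j$ is within $\eta^{-C}N^{-(j_1+\dots+j_d)}$ of an integer for all $j\neq0$. The $P_i$ are homogeneous and linearly independent, so this gives $c_0>0$ such that, for $0\leq i\leq s$,
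\begin{equation}\label{eq:weyl}
|F(\lambda_i\xi)|\lesssim Q^{-c_0}\qquad(\xi\notin\frakM(Q)).
\end{equation}
Splitting into residue classes and comparing sums with integrals gives
\begin{equation}\label{eq:major}
F(\lambda_i(\omega+\beta_N))=S(\lambda_i\omega)I(\lambda_i\beta)+O(Q^2/N)\qquad(q(\omega),|\beta|\leq Q).
\end{equation}
Letting $N\to\infty$ in these two estimates, we find that
\begin{equation}\label{eq:decay}
|S(\omega)|\lesssim q(\omega)^{-c_0},\qquad |I(\beta)|\lesssim(1+|\beta|)^{-c_0}.
\end{equation}

From here to the end of Section~\ref{sec:restr} we assume the hypotheses of Theorem~\ref{thm:main}. Admissibility persists when $u$ increases, so we take $u$ to be the largest even integer not exceeding $s-5$. Since $s\geq11$, we have $2u\geq s$. We also fix $0<\kappa<1/2$ with
\[
s-2\kappa>\max(s_0,u+4).
\]

Let $\omega_p$ be the $p$-primary component of $\omega$. By the Chinese remainder theorem, $S(\omega)=\prod_pS(\omega_p)$. To treat all coefficients at once, put
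\[
S_*(\omega)=\prod_p\max_{0\leq i\leq s}|S(\lambda_i\omega_p)|,\qquad I_*(\beta)=\max_{0\leq i\leq s}|I(\lambda_i\beta)|,\qquad \varpi_q=\max_{q(\omega)=q}S_*(\omega)^2 .
\]
Then $I_*\in L^u(\R^r)$. Define $\sigma(p)$ as $\sigma_u(p)$, with $S_*$ in place of $S$. It is always finite, and it is at most $(s+1)\sigma_u(p)$ when $p\nmid\lambda$. It therefore satisfies one of the two conditions in Definition~\ref{def:adm}.

\begin{lemma}\label{lem:local}
For $Q\geq3$, we have
\[
\sum_{q\leq Q}\varpi_q\lesssim(\log Q)^C,\qquad\sum_{q(\omega)\leq Q}S_*(\omega)^u\lesssim(\log Q)^C .
\]
\end{lemma}

\begin{proof}
The second sum is at most $\prod_{p\leq Q}(1+\sigma(p))$, which is acceptable. For the first, let $p$ be large and let $\omega=b/p^t$ have order $p^t$. The polynomial $b\cdot\bfP$ is nonconstant modulo $p$.

If $t=1$, choose a direction in which its leading form modulo $p$ does not vanish. Weil's bound on each line in that direction gives $|S(\omega)|\leq kp^{-1/2}$. If $t\geq2$, averaging over shifts by $p^{t-1}\Z^d$ leaves only the points where $\nabla(b\cdot\bfP)\equiv0\bmod p$, so $|S(\omega)|\leq k/p$. Together with~\eqref{eq:decay}, this shows that $\varpi_{p^t}\lesssim\min(p^{-1},p^{-2c_0t})$ for all $p$ and all $t\geq1$. Hence $\sum_{t\geq1}\varpi_{p^t}\lesssim1/p$, and we conclude by multiplicativity.
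\end{proof}

The next lemma matters only when the singular series in $u$ variables diverges. It says that a dense measure detects only a small part of that divergence. Let $\Pi=\Z^r\cap\prod_i[-N^{k_i},N^{k_i}]$.

\begin{lemma}\label{lem:few}
Let $R\geq4$ be even, and let $N\geq Q^{(r+2)R}$. Let $\nu\leq e^RN^{-K}$ be a probability measure supported in a translate of $\Pi$. Then, for every $\xi\in\T^r$,
\[
\sum_{q(\omega)\leq Q}S_*(\omega)^u|\wh\nu(\xi+\omega)|\lesssim(\log R)^C .
\]
\end{lemma}

\begin{proof}
We may assume that $\nu$ is supported in $\Pi$. For suitable $z_\omega$ of modulus $1$, the sum is at most $\sum_x\nu(x)|\Phi(x)|$, where $\Phi(x)=\sum_{q(\omega)\leq Q}z_\omega S_*(\omega)^ue(\omega\cdot x)$. By H\"older's inequality, this is $O((\E_\Pi|\Phi|^R)^{1/R})$.

Expand $|\Phi|^R$. There are at most $Q^{(r+1)R}$ terms. A nonzero frequency has order at most $Q^R$, so its mean over $\Pi$ is at most $Q^R/N$ in modulus. The nonzero frequencies therefore contribute at most $1$.

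In a term of frequency zero, there is no prime $p$ at which exactly one of the $R$ components $\omega_p$ is nonzero. Using $e^x-x\leq e^{x^2}$, we see that these terms contribute at most
\[
\prod_p\big((1+\sigma(p))^R-R\sigma(p)\big)\leq\exp\Big(R\sum_p\min\big(\sigma(p),R\sigma(p)^2\big)\Big).
\]
The last sum is $O(\log\log R)$ under either condition of Definition~\ref{def:adm}.
\end{proof}

We now remove the $\eps$ from (H2), by a variant of Bourgain's level set argument~\cite{BouSq}.

\begin{proposition}\label{prop:eps}
For $s-2\kappa\leq v\leq\infty$, we have $\|F_a\|_v\lesssim\|a\|_\infty$.
\end{proposition}

\begin{proof}
Suppose that $\|a\|_\infty=1$. Let $N^{-c}\leq\eta\leq1/4$ with $c$ small, and let $\Delta=\{|F_a|\geq\eta\}$. Write $\int_\Delta|F_a|$ as an average over $n$ and apply Cauchy--Schwarz in $n$. This gives $\eta^2|\Delta|^2\leq\iint_{\Delta^2}|F(\xi-\xi')|$, and hence
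\begin{equation}\label{eq:TS}
\eta^4|\Delta|^2\leq\iint_{\Delta^2}|F(\xi-\xi')|^2\dd\xi\dd\xi' .
\end{equation}
Take $Q=\eta^{-C}$, and let $\nu_q$ be the uniform measure on the $x\in q\Z^r$ with $|x_i|\leq N^{k_i}/(10rQ)$ for all $i$. Then $|\wh\nu_q(\omega+\beta_N)|\geq1/2$ when $q(\omega)=q$ and $|\beta|\leq Q$. By~\eqref{eq:weyl} and~\eqref{eq:major},
\[
|F|^2\leq\tfrac12\eta^4+C\sum_{q\leq Q}\varpi_q|\wh\nu_q|^2 .
\]
Since $u$ is even, we may expand by orthogonality and discard the weights. For every $\xi'$ this gives
\[
\eta^u\int_\Delta|\wh\nu_q(\xi-\xi')|^2\dd\xi\leq\int|F_a(\xi)|^u|\wh\nu_q(\xi-\xi')|^2\dd\xi\leq\int|F|^u|\wh\nu_q|^2\dd\xi .
\]
We have $\|\wh\nu_q\|_2^2\lesssim Q^{2r}$, so the part of the last integral outside $\frakM(Q^{C'})$ is $O(1)$ when $C'$ is large. The remaining part is $O((\log Q)^C)$ by~\eqref{eq:major} and Lemma~\ref{lem:local}. Inserting these bounds in~\eqref{eq:TS}, and using Lemma~\ref{lem:local} again, we obtain
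\[
|\Delta|\lesssim\eta^{-u-4}\log^C(1/\eta).
\]
A dyadic summation now bounds $\int|F_a|^{s-2\kappa}$ over the set where $|F_a|\geq N^{-c}$. The rest is $O(1)$ by (H2). Larger $v$ follow from $|F_a|\leq1$.
\end{proof}

Combining this with~\eqref{eq:weyl} gives
\begin{equation}\label{eq:minor}
\big\|F(\lambda_i\,\cdot)1_{\T^r\setminus\frakM(Q)}\big\|_v\lesssim Q^{-c}\qquad(s\leq v\leq\infty).
\end{equation}

\section{Counting solutions in dense variables}

In this section we prove Theorem~\ref{thm:main}, apart from one restriction estimate which is the subject of the next section.

Let $A\subset[N_0]^d$ have density $\delta>0$. Let $L$ be an even integer, larger than a suitable constant, with $\log(1/\delta)\leq L\lesssim\log(2/\delta)$. If $N_0<\exp(L^{143})$, then a single diagonal solution already gives~\eqref{eq:count}. We therefore assume that $N_0\geq\exp(L^{143})$, and we set
\[
\tau=\exp(-L^{39}),\qquad\zeta=\exp(-L^{61}),\qquad M=\exp(L^{62}),\qquad Q_1=\exp(L^{82}).
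\]
The letter $E$ stands for $\exp(CL^{38})$, where $C$ may change from line to line.

A function $\psi:\T^D\to(0,\infty)$ is \emph{$H$-tame} if $|\log\psi(x)-\log\psi(y)|\leq H|x-y|$ for all $x,y$. Our polynomial Bohr sets are weights $\psi(\phi(\bfP(n)))$ with $\psi$ tame. We first choose one on which $A$ has nearly maximal density. We then remove the rational relations between its frequencies, much as in the regularity lemmas of~\cite{GTreg,CPV}.

\begin{proposition}\label{prop:struct}
There exist a cube progression $v+q[N]^d\subset[N_0]^d$ with $N\geq N_0\exp(-L^{105})$, numbers $\alpha\geq\delta$, $1\leq D\leq L^{19}$ and $1\leq H\leq\exp(L^{19})$, a closed connected subgroup $T\subset\T^D$, and a homomorphism $\phi:\Z^r\to T$ with the following properties. Write $a(n)=\alpha^{-1}1_A(v+qn)$ and $\theta(n)=\phi(\bfP(n))$.
\begin{enumerate}
\item[(i)] If $m\in\Z^D$ does not annihilate $T$ and $|m|\leq2M$, then $m\cdot\phi\notin\frakM(Q_1^2)$.
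\item[(ii)] There is an $H$-tame $\psi:\T^D\to[\tau,1]$ with $\E\, a\,\psi(\lambda\theta)\geq(1-3/L)\,\E\,\psi(\lambda\theta)$.
\item[(iii)] Let $\calQ\subset[N]^d$ be a cube progression of side at least $\tau^3N$. Let $\phi':\Z^r\to\T^{D'}$ be a homomorphism with $D'\leq D+L^{17}$, and let $\psi'$ be $H\exp(L^{17})$-tame. Then
\[
\E_{n\in\calQ}\,(a(n)-1)\,\psi'(\phi'(\bfP(n)))\leq\tau\|\psi'\|_\infty .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $1\leq i\leq L^2+1$, let $\alpha_i$ be the supremum of the weighted densities
\begin{equation}\label{eq:wdens}
\frac{\E_{n\in[N]^d}1_A(v+qn)\psi(\phi(\bfP(n)))}{\E_{n\in[N]^d}\psi(\phi(\bfP(n)))} .
\end{equation}
Here $v+q[N]^d\subset[N_0]^d$ ranges over cube progressions with $N\geq N_0\exp(-iL^{102})$, $\phi$ over homomorphisms to $\T^D$ with $1\leq D\leq iL^{17}$, and $\psi$ over $\exp(iL^{17})$-tame functions with values in $[\tau,1]$. Since $e^{-L}\leq\delta\leq\alpha_1\leq\alpha_2\leq\dots\leq1$, there is $i\leq L^2$ with $\alpha_i\geq e^{-1/L}\alpha_{i+1}$. Put $\alpha=\alpha_{i+1}$ and $H=\exp(iL^{17})$. Choose data at level $i$ for which~\eqref{eq:wdens} is at least $e^{-2/L}\alpha$, and write the weight as $\psi(\lambda\Phi\bfP(n))$ with a real $D\times r$ matrix $\Phi$.

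We modify these data in at most $D$ steps. At each step we have a subspace $\mathcal U\subset\R^D$, spanned by integer vectors of norm at most $2M$, such that the columns of $\Phi$ lie in $\mathcal U^\perp$. Initially $\mathcal U=\{0\}$. Suppose that some $m\in\Z^D\setminus\mathcal U$ with $|m|\leq2M$ satisfies
\[
m\Phi=b/q'+\beta_N,\qquad b\in\Z^r,\quad q',|\beta|\leq Q_1^2 .
\]
By Cramer's rule there is $y\in\Z^D\cap\mathcal U^\perp$ with $m\cdot y\neq0$ and $|y|,|m\cdot y|\leq(2DM)^{D+1}\leq Q_1$. The columns of $\Phi'=\Phi-y(m\Phi)/(m\cdot y)$ are orthogonal to $\mathcal U+\R m$, and
\[
(\Phi-\Phi')\bfP(n)=\frac{y}{m\cdot y}\Big(\frac{b\cdot\bfP(n)}{q'}+\beta\cdot\bfP(n/N)\Big).
\]
Partition $[N]^d$ into cube progressions of step $q'|m\cdot y|$ and side $\lfloor N/Q_1^{10}\rfloor$, with a remainder of density $O(Q_1^{-7})$. On each progression the last display is constant modulo $\Z^D$, up to $O(Q_1^{-4})$.

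Discard the remainder and pass to the progression with the largest weighted density. On it, replace $\Phi$ by $\Phi'$ and $\psi$ by the appropriate translate. Since $\psi\geq\tau$ is $H$-tame, the weighted density is multiplied by at least $1-1/Q_1$. Finally rescale by~\eqref{eq:tdi}. This translates $\psi$ again and multiplies $\Phi'$ on the right by a matrix, so we may replace $\mathcal U$ by $\mathcal U+\R m$.

When the process stops, let $T$ be the image of $\mathcal U^\perp$ in $\T^D$, and let $\phi(x)=\Phi x\bmod\Z^D$. Then (i) and (ii) hold, and
\[
\tau^3N\geq\tau^3Q_1^{-11D}N_0\exp(-iL^{102})\geq N_0\exp(-(i+1)L^{102}).
\]
To prove (iii), assume that $\|\psi'\|_\infty=1$. By~\eqref{eq:tdi}, the weight $\max(\psi',\tau)$ on $\calQ$ is one of those defining $\alpha_{i+1}$. Hence $\E_\calQ a\psi'\leq\E_\calQ\max(\psi',\tau)\leq\E_\calQ\psi'+\tau$.
\end{proof}

We fix these data from now on. Note that $0\leq a\leq e^L$ and $N\geq\exp(L^{143}/2)$.

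Let $\Gamma$ be the set of characters of $T$ of the form $x\mapsto e(m\cdot x)$ with $|m|\leq M$, so that $|\Gamma|\leq\exp(2L^{81})$. For $\gamma\in\Gamma$, define $\xi_\gamma\in\T^r$ by $\gamma(\phi(x))=e(\xi_\gamma\cdot x)$. By (i), the sets $\frakM(Q_1)-\xi_\gamma$ are pairwise disjoint.

\begin{lemma}\label{lem:approx}
Let $\Psi:\T^D\to\R$ have supremum norm and Lipschitz constant at most $E$. There are coefficients $b(\gamma)$ with $|\Psi-\sum_{\gamma\in\Gamma}b(\gamma)\gamma|\leq\zeta$ on $T$. Let $i\in[s]$, and define
\[
V(\xi-\xi_\gamma)=b(\gamma)F(\lambda_i\xi)\qquad(\xi\in\frakM(Q_1),\ \gamma\in\Gamma),
\]
with $V=0$ elsewhere. Then $F_{\Psi(\lambda_i\theta)}(\lambda_i\,\cdot)-V$ is $O(\zeta)$ pointwise and in $L^v$ for $v\geq s$. In particular,
\begin{equation}\label{eq:equid}
\E\,\Psi(\lambda_i\theta)=\int_T\Psi+O(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Convolution with a product of Fej\'er kernels approximates $\Psi$ to within $O(EDM^{-1}\log M)$, which gives the coefficients. Proposition~\ref{prop:eps} handles the contribution of the approximation error. The trigonometric polynomial contributes $\sum_\gamma b(\gamma)F(\lambda_i(\xi+\xi_\gamma))$. By~\eqref{eq:weyl} and~\eqref{eq:minor}, this differs from $V$ by $O(E|\Gamma|Q_1^{-c})$, pointwise and in $L^v$. Taking $\xi=0$ gives~\eqref{eq:equid}.
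\end{proof}

Let $T'\subset\T^{D'}$ be a subtorus, where $D'\leq2L^{19}$, and let $\exp(-3L^{19})\leq\rho\leq1$. The \emph{bump of radius $\rho$} for $T'$ is the constant multiple $\chi$ of $e^{-|x|/\rho}$ on $\T^{D'}$ with $\int_{T'}\chi=1$. It is $\rho^{-1}$-tame. By the pigeonhole principle, the ball of radius $\rho$ in $T'$ has measure at least $(\rho/2)^{D'}$. Hence
\begin{equation}\label{eq:bump}
\chi\leq E,\qquad\text{and}\qquad\chi(x)\leq\tau e^{-|x|/2\rho}\quad\text{for }|x|\geq L^{40}\rho .
\end{equation}

As in Bourgain's work on Roth's theorem~\cite{BouRoth}, we localize the variables at two different scales. Let $\chi_1=\chi_2$ be the bump for $T$ of radius $\rho_1=H^{-1}L^{-42}$, and let $\chi_3=\dots=\chi_s$ be the bump of radius $\rho_3=\rho_1L^{-42}$. Convolutions of these functions are taken over $T$. Tameness and~\eqref{eq:bump} give $\frac12\chi_1\leq\chi_1*\chi_3\leq2\chi_1$ on $\T^D$, and therefore
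\begin{equation}\label{eq:Lambda}
\chi_1*\dots*\chi_s(0)\asymp\Lambda,\qquad\text{where }\Lambda=\int_T\chi_1^2\geq1 .
\end{equation}

\begin{lemma}\label{lem:centre}
There is $z\in T$ such that the weights $w_i=\chi_i(\lambda_i(\theta-z))$ satisfy
\begin{align*}
\E\,(1-a)\,w_i\cdot(\chi_1*\chi_3)(\lambda_i(\theta-z))&\leq C\Lambda/L&&(i=1,2),\\
\E\,(1-a)\,w_j&\leq C/L&&(3\leq j\leq s).
\end{align*}
\end{lemma}

\begin{proof}
Let $\chi_1'=\chi_2'$ be $\chi_1\cdot(\chi_1*\chi_3)$ divided by its integral over $T$, which lies in $[\Lambda/2,2\Lambda]$. Let $\chi_j'=\chi_j$ for $j\geq3$. Put
\[
\epsilon_i(z)=\E\,(1-a)\,\chi_i'(\lambda_i(\theta-z)).
\]
By (iii), we have $\epsilon_i(z)\geq-\tau E\geq-1/L$ for all $z$.

Multiplication by $\lambda_i$ preserves the measure of $T$, and all but $\tau$ of the mass of $\chi_i'$ lies within $L^{40}\rho_1$ of the origin. So for $x\in T$,
\[
\int_T\psi(\lambda z)\chi_i'(\lambda_i(x-z))\dd z=\int_T\psi\Big(\lambda x-\frac{\lambda}{\lambda_i}y\Big)\chi_i'(y)\dd y\geq(1-2/L)\psi(\lambda x).
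\]
Take $x=\theta(n)$, multiply by $a(n)$ and average. By (ii),~\eqref{eq:equid} and the bound $\psi\geq\tau$, we get
\[
\int_T\psi(\lambda z)\epsilon_i(z)\dd z\leq\frac7L\int_T\psi(\lambda z)\dd z .
\]
Hence some $z$ has $\sum_i\epsilon_i(z)\leq7s/L$, and then $\epsilon_i(z)\leq8s/L$ for each $i$.
\end{proof}

With this choice of $z$, define
\[
F_i(\xi)=F_{aw_i}(\lambda_i\xi),\qquad G_i(\xi)=F_{w_i}(\lambda_i\xi)\qquad(1\leq i\leq s).
\]
By~\eqref{eq:equid} and (iii), these functions are bounded by $2$. By Proposition~\ref{prop:eps}, their $L^v$ norms are at most $E$ for $v\geq s-2\kappa$. Let $b_i$ and $V_i$ be given by Lemma~\ref{lem:approx} with $\Psi=\chi_i(\,\cdot-\lambda_iz)$, so that $V_i$ approximates $G_i$. Writing $\wh\chi_i(\gamma)=\int_T\chi_i\overline\gamma$, we have
\begin{equation}\label{eq:coeff}
|b_i(\gamma)|\leq|\wh\chi_i(\gamma)|+\zeta\leq2,\qquad\sum_\gamma|b_1(\gamma)|^2+\sum_\gamma|b_2(\gamma)|^2\lesssim\Lambda .
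\end{equation}
Lemma~\ref{lem:approx} and~\eqref{eq:weyl} also locate the large values of $G_3$. If $|G_3(\xi)|\geq\eta$ with $\zeta^{1/2}\leq\eta\leq1/2$, then for some $\gamma\in\Gamma$,
\begin{equation}\label{eq:spec}
\xi=\xi'-\xi_\gamma,\qquad\xi'\in\frakM(\eta^{-C}),\qquad|\wh\chi_3(\gamma)|\geq\eta/4,\qquad|G_3(\xi)|\leq4|F(\lambda_3\xi')| .
\end{equation}

The following estimate is proved in Section~\ref{sec:restr}.

\begin{proposition}[Restriction at nearly maximal density]\label{prop:restr}
Let $W=\max_{i\leq2}\max(|F_i|,|G_i|)$ and $W'=\max_{j\geq3}\max(|F_j|,|G_j|)$. Then
\[
\int W^2(W')^{s-2-\kappa}\dd\xi\lesssim(\log L)^C\Lambda .
\]
\end{proposition}

The loss here is only a power of $\log L$. So the following weak information on $F_i-G_i$ will be enough.

\begin{lemma}\label{lem:close}
We have $\|F_j-G_j\|_\infty\lesssim1/L$ for $j\geq3$. For $i\leq2$ and $1/L\leq\eta\leq1/2$, we have
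\[
\int_{|G_3|\geq\eta}|F_i-G_i|^2\dd\xi\lesssim\eta^{-C}\Lambda/L .
\]
\end{lemma}

\begin{proof}
Let $w=\Psi(\theta)$, where $\Psi\leq E$ is $O(\rho_3^{-1})$-tame. Apply (iii), with one additional frequency, to the weights $w\cdot(2+\operatorname{Re}e(\xi\cdot\bfP+t))$ for $t\in\T$. This gives
\begin{equation}\label{eq:onefreq}
|\E\,(a-1)\,w\,e(\xi\cdot\bfP)|\leq2\,\E\,(1-a)\,w+\tau E\qquad(\xi\in\T^r).
\end{equation}
The first claim now follows from Lemma~\ref{lem:centre}.

For the second, fix $\xi'\in\T^r$. For $y\in T$, put
\[
\Theta(y)=\E\,(a-1)\,w_i\,\chi_3(\lambda_i\theta-y)\,e(\lambda_i\xi'\cdot\bfP),\qquad\Theta_0(y)=\E\,(1-a)\,w_i\,\chi_3(\lambda_i\theta-y).
\]
Then $|\Theta|\leq2\Theta_0+\tau E$ by~\eqref{eq:onefreq}. Since $a\geq0$, we also have $\Theta_0(y)\leq2\chi_1(y-\lambda_iz)+O(\zeta)$ by~\eqref{eq:equid}. Thus
\[
|\Theta(y)|^2\leq(2\Theta_0(y)+\tau E)(4\chi_1(y-\lambda_iz)+\tau E).
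\]
The integral of $\Theta_0(y)\chi_1(y-\lambda_iz)$ over $T$ is the first quantity in Lemma~\ref{lem:centre}. Hence $\int_T|\Theta|^2\lesssim\Lambda/L$.

On the other hand, $\int_T\Theta\overline\gamma=\wh\chi_3(\gamma)\,(F_i-G_i)(\xi'-\xi_\gamma)$. By Bessel's inequality,
\[
\sum_{\gamma\in\Gamma\,:\,|\wh\chi_3(\gamma)|\geq\eta/4}|(F_i-G_i)(\xi'-\xi_\gamma)|^2\lesssim\eta^{-2}\Lambda/L .
\]
Integrate over $\xi'\in\frakM(\eta^{-C})$ and use~\eqref{eq:spec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:approx} and H\"older's inequality,
\[
\int\prod_iG_i\dd\xi=\Big(\sum_{\gamma\in\Gamma}\prod_ib_i(\gamma)\Big)\int_{\frakM(Q_1)}\prod_iF(\lambda_i\xi)\dd\xi+O(\zeta E).
\]
Up to $O(\zeta)$, the sum over $\gamma$ is the value at $0$ of the convolution of the functions $\chi_i(\,\cdot-\lambda_iz)$. Since $\sum\lambda_i=0$, that value is $\chi_1*\dots*\chi_s(0)$. The last integral equals $N^{K-ds}\calN([N]^d)+O(Q_1^{-c})$, by~\eqref{eq:orth} and~\eqref{eq:minor}. So (H1) and~\eqref{eq:Lambda} give $\int\prod_iG_i\gtrsim\Lambda$.

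Now replace $F_i$ by $G_i$ one index at a time, starting with the indices $j\geq3$. By Lemma~\ref{lem:close}, we have $|F_j-G_j|\lesssim L^{-\kappa}(W')^{1-\kappa}$ for these. Hence, for $1/L\leq\eta\leq1/2$,
\[
\Big|\prod_iF_i-\prod_iG_i\Big|\lesssim(L^{-\kappa}+\eta^\kappa)W^2(W')^{s-2-\kappa}+1_{|G_3|\geq\eta}\,W(W')^{s-2}\sum_{i\leq2}|F_i-G_i| .
\]
By Proposition~\ref{prop:restr}, Lemma~\ref{lem:close} and Cauchy--Schwarz, the integral of the right-hand side is
\[
\lesssim(\log L)^C\big(L^{-\kappa}+\eta^\kappa+\eta^{-C}L^{-1/2}\big)\Lambda .
\]
Take $\eta=L^{-c}$ with $c$ small. As $L$ is large, we obtain $\int\prod_iF_i\gtrsim\Lambda\geq1$. Finally $aw_i\leq E$, so~\eqref{eq:orth} and the invariance of~\eqref{eq:syst} give
\[
\calN(A)\geq E^{-1}N^{ds-K}\geq\exp(-CL^{105})N_0^{ds-K}.
\]
This proves~\eqref{eq:count}.

For the last assertion of the theorem, take $c$ small in~\eqref{eq:dens}. That condition then forces the side $N$ of the box to be large, and the right-hand side of~\eqref{eq:count} is at least $N^{ds-K-c'/2}$.
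\end{proof}

\section{A restriction estimate at nearly maximal density}\label{sec:restr}

We now prove Proposition~\ref{prop:restr}. It is enough to bound $\int|F_1|^2|F_3|^{s-2-\kappa}$. Other pairs of indices are treated identically. Moreover, in each of the two sums we use only the bounds $0\leq a\leq e^L$ and property (iii), and these also hold for the constant function $1$.

We need linear Bohr sets in $\Z^r$. For a homomorphism $\phi:\Z^r\to\T^D$ with $D\geq1$, let
\[
B(t)=B_q(\phi,t)=\{x\in q\Z^r:|\phi(x)|\leq t,\ |x_i|\leq tN^{k_i}\text{ for all }i\}.
\]
The pigeonhole principle gives
\begin{equation}\label{eq:bohr}
|B(2t)|\leq4^{D+r}|B(t)|,\qquad|B(t)|\geq(t/2)^{D+r}q^{-r}N^K\qquad(0<t\leq1).
\end{equation}
Put $c_1=1/(20r)$. For $0<\eps\leq1$, call $B(t)$ \emph{$\eps$-regular} if $|B(t+c_1\eps t/D)|\leq(1+\eps)|B(t)|$, and \emph{regular} if it is $1$-regular. Every interval $[t/2,t]\subset(0,1]$ contains an $\eps$-regular radius. Otherwise we would have $|B(t)|\geq(1+\eps)^{D/(4c_1\eps)}|B(t/2)|$, contrary to~\eqref{eq:bohr}.

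The Kelley--Meka method enters through the next statement, which we prove in Appendix~\ref{sec:km}.

\begin{proposition}\label{prop:km}
Let $J\geq2$ be an integer, and let $B=B_q(\phi,t)$ be regular, with $t\leq1/2$. Let $Y\subset B$ satisfy $|Y|\geq e^{-J}|B|$, and let $h:\Z^r\to[0,e^J]$ satisfy $\Xi:=\E_{y,y'\in Y}h(y-y')\geq1$. Then there are $x_0\in\Z^r$ and a regular set $B'=B_q(\phi',t')$ such that
\[
\E_{x\in x_0+B'}\,h(x)\geq\Xi/200 .
\]
Here $\phi'$ is obtained by adjoining $O(J^8)$ coordinates to $\phi$, and $tD^{-3}e^{-CJ^8}\leq t'\leq t$.
\end{proposition}

Let $f_i$ and $g_i$ be the images of the measures $N^{-d}aw_i$ and $N^{-d}w_i$ under the map $n\mapsto\lambda_i\bfP(n)$. Thus $\wh f_i=F_i$ and $\wh g_i=G_i$. Put
\[
h=N^Kf_1*\wt f_1*(f_3*\wt f_3)^{*(u/2-1)},
\]
and define $h_0$ in the same way from $g_1$ and $g_3$. Then $0\leq h\leq e^{uL}h_0$.

Call a probability measure $\nu$ on $\Z^r$ \emph{diffuse} if it is supported in a translate of $\Pi$ and $\nu\leq\exp(L^{60})N^{-K}$.

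\begin{lemma}\label{lem:majorant}
We can write $h_0=h^\sharp+h^\flat$ with $|h^\sharp|\leq L^C\Lambda$, in such a way that every diffuse $\nu$ satisfies
\[
\sum_x\nu(x)|h^\flat(x)|\leq\exp(-L^{60}),\qquad\sum_x\nu(x)h_0(x)\lesssim(\log L)^C\Lambda .
\]
\end{lemma}

\begin{proof}
We have $h_0(x)=\int|G_1|^2|G_3|^{u-2}e(-\xi\cdot x)\dd\xi$. Define $h^\sharp$ by the same formula with $V_i$ in place of $G_i$. Since $2u\geq s$, Parseval's identity, H\"older's inequality and Lemma~\ref{lem:approx} give $N^{-K}\sum_x|h^\flat(x)|^2\leq E\zeta^2$. The first displayed bound follows by Cauchy--Schwarz.

For any probability measure $\nu$, estimates~\eqref{eq:coeff} and~\eqref{eq:major} give
\[
\Big|\sum_x\nu(x)h^\sharp(x)\Big|\lesssim\Lambda\Big(\frac{Q_1^C}{N}+\int_{\R^r}I_*^u\cdot\sup_\xi\sum_{q(\omega)\leq Q_1}S_*(\omega)^u|\wh\nu(\xi+\omega)|\Big).
\]
For a point mass, Lemma~\ref{lem:local} bounds this by $L^C\Lambda$. For diffuse $\nu$ we apply Lemma~\ref{lem:few} with $R=L^{60}$, which is allowed since $N\geq\exp(L^{143}/2)\geq Q_1^{(r+2)R}$.
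\end{proof}

The next lemma trades the sparse measure $f_3*\wt f_3$ for a dense set. It is essential that the density of $Y$ in $B$ does not depend on $D$ or $H$.

\begin{lemma}\label{lem:densify}
Let $\tau\leq\eta\leq e^{-L}$, and let $U\geq0$ be an even integrable function supported on $\{|F_3|\geq\eta\}$. There are $q\leq\eta^{-CL}$, a regular set $B=B_q(\phi,t)$ with $\rho_3\eta^{CL}\leq t\leq1/2$, and $Y\subset B$ with $|Y|\geq\eta^{3L}|B|$, such that
\[
\int U|F_3|^4\dd\xi\lesssim\int U|\wh\mu_Y|^2\dd\xi .
\]
\end{lemma}

\begin{proof}
Let $Q=\eta^{-C'L}$ with $C'$ large, and let $t_0=\rho_3Q^{-2}$. For each $q\leq Q$, choose a regular set $B_q=B_q(\phi,t_q)$ with $t_q\in[t_0/2,t_0]$. We claim that
\begin{equation}\label{eq:mixture}
|G_3|^2\leq\eta^{4L}+C\sum_{q\leq Q}\varpi_q|\wh\mu_{B_q}|^2 .
\end{equation}
Suppose that $|G_3(\xi)|\geq\eta^{2L}$. By~\eqref{eq:spec}, we have $\xi=\omega+\beta_N-\xi_\gamma$ with $q:=q(\omega)\leq Q$, $|\beta|\leq Q$ and $|\wh\chi_3(\gamma)|\geq1/Q$. By~\eqref{eq:spec} and~\eqref{eq:major}, we also have $|G_3(\xi)|^2\lesssim\varpi_q$. For $y\in T$ with $|y|\leq t_0$, tameness gives
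\[
|\wh\chi_3(\gamma)|\,|\gamma(y)-1|\leq\int_T|\chi_3(x+y)-\chi_3(x)|\dd x\leq2Q^{-2}.
\]
So $e(\xi\cdot x)=1+O(1/Q)$ for $x\in B_q$, and hence $|\wh\mu_{B_q}(\xi)|\geq1/2$. This proves~\eqref{eq:mixture}.

We may normalize $U$ so that $\int U|F_3|^2=1$. Put
\[
\Phi(x)=\int U|F_3|^2e(\xi\cdot x)\dd\xi,\qquad\Xi=\int U|F_3|^4\dd\xi=\sum_xf_3*\wt f_3(x)\,\Phi(x).
\]
Then $\Phi$ is real, $|\Phi|\leq1$, and $\Xi\geq\eta^2$. The measure $f_3*\wt f_3$ has mass at most $4$ and is dominated by $e^{2L}g_3*\wt g_3$. Since $L$ is even, H\"older's inequality gives
\[
(\Xi/30)^L\leq\sum_xg_3*\wt g_3(x)\,\Phi(x)^L .
\]
Now $\Phi^L$ is the Fourier transform of a probability measure on $\T^r$, and the right-hand side is the integral of $|G_3|^2$ against that measure. By~\eqref{eq:mixture},
\[
(\Xi/30)^L\leq\eta^{4L}+C\sum_{q\leq Q}\varpi_q\sum_x\mu_{B_q}*\mu_{B_q}(x)\,\Phi(x)^L .
\]
The term $\eta^{4L}$ is at most half of the left-hand side, and $\sum_{q\leq Q}\varpi_q\leq L^C$ by Lemma~\ref{lem:local}. So there are $q$ and $x_0$ with $\E_{x_0+B_q}\Phi^L\geq(\Xi/50)^L$.

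It follows that $|\Phi|\geq\Xi/100$ on a subset of $x_0+B_q$ of density at least $\frac12(\Xi/50)^L\geq2\eta^{3L}$. Let $x_0+Y$ be the part of this subset on which $\Phi$ has its more frequent sign. Then
\[
\frac{\Xi}{100}\leq|\E_{x_0+Y}\Phi|\leq\int U|F_3|^2|\wh\mu_Y|\dd\xi\leq\Xi^{1/2}\Big(\int U|\wh\mu_Y|^2\dd\xi\Big)^{1/2}.\qedhere
\]
\end{proof}

Next we use near-maximality to show that $h$ cannot be large on a Bohr set.

\begin{lemma}\label{lem:spread}
Let $B'=B_q(\phi',t')$ be regular, where $\phi'$ is obtained by adjoining $O(L^{16})$ coordinates to $\phi$. Suppose that $q\leq e^{CL^2}$ and $H^{-1}e^{-CL^{16}}\leq t'\leq1/2$. Then $\E_{x_0+B'}\,h\lesssim(\log L)^C\Lambda$ for every $x_0\in\Z^r$.
\end{lemma}

\begin{proof}
Let $\T^{D'}$ be the target of $\phi'$, and put $\theta'=\phi'\circ\bfP$. Put $t''=c_1t'/D'$ and $B''=B_q(\phi',t'+t'')$, so that $|B''|\leq2|B'|$. Let $\chi$ be the bump for the whole torus $\T^{D'}$ of radius $\rho=t''L^{-41}$, and let $\chi^\circ$ be its restriction to $\{|x|\leq t''/L\}$. By~\eqref{eq:bump}, we have $0\leq\chi-\chi^\circ\leq\tau$.

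Partition $[N]^d$ into cube progressions $\calQ$ of step $q$ and side $\lfloor\tau^2N\rfloor$, with a remainder of density at most $\tau$. Let $w\in\{w_1,w_3\}$ and $y\in\T^{D'}$. The weight $w\,\chi(\theta'-y)$ is an $H\exp(L^{17})$-tame function of $\theta'$, bounded by $E$. So (iii) gives
\[
\E_\calQ\,aw\,\chi^\circ(\theta'-y)\leq\E_\calQ\,w\,\chi^\circ(\theta'-y)+\tau E .
\]
Thus, after discarding mass at most $\tau E|\calQ|$ from the measure $aw\chi^\circ(\theta'-y)1_\calQ$, we can transport what remains onto a measure dominated by $w\chi^\circ(\theta'-y)1_\calQ$.

Integrate these transports over $y$ and sum them over $\calQ$. We find that, after discarding mass at most $\tau E$, the measure $N^{-d}aw$ can be transported onto a measure dominated by $N^{-d}w$. A point $n$ moves only to points $n'$ with
\[
n'\equiv n\bmod q,\qquad|n'-n|\leq\tau N,\qquad|\theta'(n')-\theta'(n)|\leq2t''/L .
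\]
For such a pair, $\lambda_i(\bfP(n')-\bfP(n))\in B_q(\phi',t''/u)$. Apply the transport independently to each of the $u$ factors of $h$, all of which have mass at most $2$. This gives
\[
\sum_{x\in x_0+B'}h(x)\leq\sum_{x\in x_0+B''}h_0(x)+\tau EN^K .
\]
By~\eqref{eq:bohr}, we have $|B'|\geq N^K/E$. In particular $\mu_{x_0+B''}$ is diffuse. Divide by $|B'|$ and apply Lemma~\ref{lem:majorant}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:restr}]
For $\tau\leq\eta\leq e^{-L}$, let
\[
\mathcal X(\eta)=\int_{|F_3|\geq\eta}|F_1|^2|F_3|^{u+2}\dd\xi .
\]
Apply Lemma~\ref{lem:densify} with $U=|F_1|^2|F_3|^{u-2}1_{|F_3|\geq\eta}$, and then extend the integral to all of $\T^r$. With $\nu=\mu_Y*\mu_{-Y}$, we obtain
\begin{equation}\label{eq:Xh}
\mathcal X(\eta)\lesssim\int|F_1|^2|F_3|^{u-2}|\wh\mu_Y|^2\dd\xi=\sum_x\nu(x)h(x).
\end{equation}
By~\eqref{eq:bohr}, we have $|Y|\geq\exp(-CL^{59})N^K$, so $\nu$ is diffuse. Using $h\leq e^{uL}h_0$ and Lemma~\ref{lem:majorant}, we first get the crude bound
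\[
\mathcal X(\tau)\lesssim e^{uL}(\log L)^C\Lambda .
\]

Now take $\eta=\eta_1:=e^{-uL/\kappa}$. Let $J=\lceil3L\log(1/\eta_1)\rceil\asymp L^2$ and $h'=\min(h/\Lambda,e^J)$. Since $e^{uL}|h^\sharp|\leq e^J\Lambda$, we have $h\leq\Lambda h'+e^{uL}|h^\flat|$. By~\eqref{eq:Xh} and Lemma~\ref{lem:majorant},
\[
\mathcal X(\eta_1)\lesssim\Lambda\Xi+1,\qquad\text{where }\Xi=\E_{y,y'\in Y}h'(y-y').
\]
If $\Xi\geq1$, apply Proposition~\ref{prop:km} to $h'$. The resulting Bohr set satisfies the hypotheses of Lemma~\ref{lem:spread}, and $\E_{x_0+B'}h\geq\Lambda\Xi/200$. Hence $\Xi\lesssim(\log L)^C$. In either case, $\mathcal X(\eta_1)\lesssim(\log L)^C\Lambda$.

Finally, split $\T^r$ according to whether $|F_3|\geq\eta_1$, $\tau\leq|F_3|<\eta_1$ or $|F_3|<\tau$. Since $s-2-\kappa>u+2+\kappa$, we obtain
\begin{align*}
\int|F_1|^2|F_3|^{s-2-\kappa}\dd\xi&\lesssim\mathcal X(\eta_1)+\eta_1^\kappa\mathcal X(\tau)+\tau^\kappa\|F_1\|_{s-2\kappa}^2\|F_3\|_{s-2\kappa}^{s-2\kappa-2}\\
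&\lesssim(\log L)^C\Lambda+\tau^\kappa E .
\end{align*}
The last term is at most $1$, and the proof is complete.
\end{proof}

\section{Systems of large degree}

We first record the consequences of a mean value estimate. Note that~\eqref{eq:mv} persists when $\ell$ increases.

\begin{lemma}\label{lem:mv}
Suppose that~\eqref{eq:mv} holds and that $s>2\ell$. Then \textup{(H2)} holds, and every $u>2\ell$ is admissible. If~\eqref{eq:syst} is locally soluble, then \textup{(H1)} holds.
\end{lemma}

\begin{proof}
Orthogonality gives $\|F_a\|_{2\ell}\leq\|a\|_\infty\|F\|_{2\ell}$, which is (H2).

Next, take $N$ to be a large fixed power of $Q$. The arcs making up $\frakM(Q)$ are then disjoint, and~\eqref{eq:major} and~\eqref{eq:mv} give
\[
\sum_{q(\omega)\leq Q}|S(\omega)|^{2\ell}\int_{|\beta|\leq Q}|I(\beta)|^{2\ell}\dd\beta\lesssim_\eps Q^\eps .
\]
Both factors are $\gtrsim1$, so both are $O_\eps(Q^\eps)$. By~\eqref{eq:decay} and dyadic summation, $\sum|S|^u$ and $\int|I|^u$ converge for every $u>2\ell$.

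Finally, take $Q=N^c$ with $c$ small in~\eqref{eq:weyl} and~\eqref{eq:major}. With~\eqref{eq:mv}, this shows that $N^{K-ds}\calN([N]^d)$ tends to the product of the singular series and the singular integral of~\eqref{eq:syst}, both of which converge absolutely. A translation and a dilation move a nonsingular real solution into $(0,1)^{ds}$. Both factors are then positive, by the classical arguments based on Hensel's lemma and the implicit function theorem; see~\cite{Sch} and~\cite[Section~11]{PPW}.
\end{proof}

\begin{lemma}\label{lem:triv}
Suppose that~\eqref{eq:mv} holds and that $s>\max(2\ell,4)$. Then there are $O(N^{ds-K-c})$ solutions in $[N]^{ds}$ which are subset-sum solutions or have two equal points. If $s\geq2d+3$, the same bound holds for projected solutions.
\end{lemma}

\begin{proof}
Increase $\ell$ so that $s\in\{2\ell+1,2\ell+2\}$. Fix $\mathcal I\subset[s]$ of size $\ell$ and a nonzero polynomial in $(n_i)_{i\in\mathcal I}$. Its zero set $\mathcal Z$ in $[N]^{d\ell}$ has density $O(1/N)$. Put
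\[
G(\xi)=N^{-d\ell}\sum_{(n_i)\in\mathcal Z}e\Big(\xi\cdot\sum_{i\in\mathcal I}\lambda_i\bfP(n_i)\Big).
\]
Then $\|G\|_\infty\lesssim1/N$. By orthogonality and H\"older's inequality, $\|G\|_2\leq\|F\|_{2\ell}^\ell\lesssim_\eps N^\eps$. So the number of solutions on which the polynomial vanishes is at most
\[
N^{ds-K}\|G\|_{s/\ell}\|F\|_s^{s-\ell}\lesssim_\eps N^{ds-K-(1-2\ell/s)+\eps}.
\]
This covers the solutions with two equal points, and those with a vanishing subsum of length at most $\ell$. When $s\geq2d+3$ we have $\ell\geq d+1$, so it also covers the solutions for which $n_1,\dots,n_{d+1}$ are affinely dependent.

The only remaining case is that $s=2\ell+2$ and two complementary subsums of length $\ell+1$ vanish. Since $\|F\|_2^2\lesssim N^{K-1}$, the number of such solutions is
\[
\lesssim N^{ds-2K}\|F\|_{\ell+1}^{2\ell+2}\leq N^{ds-2K}\|F\|_{2\ell}^{2\ell}\|F\|_2^2\lesssim_\eps N^{ds-K-1+\eps}.\qedhere
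\]
\end{proof}

By these lemmas and Theorem~\ref{thm:main}, each proof below has only to supply~\eqref{eq:mv} with $2\ell<s$, and an admissible even integer $u\leq s-5$. The condition $s\geq11$ holds in every case.

\begin{proof}[Proof of Theorem~\ref{thm:mv}]
Take $u=2\ell+2$, which is admissible by Lemma~\ref{lem:mv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
By~\cite[Theorem~2.1]{PPW}, estimate~\eqref{eq:mv} holds with $\ell=r(k+1)$. Since the $P_i$ are linearly independent, the multidimensional bounds of Hua and van der Corput type give
\[
|S(\omega)|\lesssim_\eps q(\omega)^{-1/k+\eps},\qquad|I(\beta)|\lesssim(1+|\beta|)^{-1/k};
\]
see~\cite[Theorem~2.6]{ACK} and~\cite[Section~4]{Hen}. Hence every $u>k(r+1)$ is admissible. The span of $1,P_1,\dots,P_r$ is closed under differentiation, so $r\geq k\geq2$. Therefore $u=2r(k+1)-4$ exceeds $k(r+1)$, and we may take this value.
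\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Estimate~\eqref{eq:mv} holds with $\ell=K=k(k+1)/2$, by Wooley~\cite{Woo} for $k=3$ and by Bourgain, Demeter and Guth~\cite{BDG} for $k\geq4$. By theorems of Hua and of Arkhipov, Chubarikov and Karatsuba~\cite[Theorems~1.3 and~2.4]{ACK}, the integral $\int|I|^u$ converges for even $u>K+1$, and the series $\sum|S|^u$ converges for even $u>K+2$. For $k\geq4$ we may therefore take $u=2K-4$.

For $k=3$ we take $u=8$. The integral converges, and we claim that $\sigma_8(p)\lesssim1/p$. Let $q=p^t$. For $t\leq2$, the proof of Lemma~\ref{lem:local} gives $|S(\omega)|\lesssim q^{-1/2}$ when $q(\omega)=q$. These frequencies contribute $O(q^{3-4})=O(1/p)$.

For $t\geq3$ we use the fourth moment. The congruences $x_1^j+x_2^j\equiv x_3^j+x_4^j\bmod q$, for $j=1,2$, imply that $2(x_1-x_3)(x_1-x_4)\equiv0\bmod q$. So they have $O(tq^2)$ solutions, and $\sum_{q\omega=0}|S(\omega)|^4\lesssim tq$ by orthogonality. Hua's bound for prime powers~\cite[Chapter~2]{ACK} states that $|S(\omega)|\lesssim q^{-1/3}$ when $q(\omega)=q$. Hence
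\[
\sum_{q(\omega)=q}|S(\omega)|^8\lesssim tp^{-t/3},
\]
and the sum of this over $t\geq3$ is $O(1/p)$.
\end{proof}

\section{Quadratic systems}\label{sec:quad}

\begin{proof}[Proof of Theorem~\ref{thm:parab}]
We quote the following facts from~\cite[Section~6 and Appendix~A]{Hen}. Hypothesis (H1) holds under our sign condition. Estimate~\eqref{eq:mv} holds with $\ell=3$. We have $I\in L^6(\R^{d+1})$ and $|S(\omega)|\lesssim q(\omega)^{-d/2}$.

The last bound gives $\sigma_6(p)\lesssim\sum_{t\geq1}p^{t(1-2d)}\lesssim1/p$, so $u=6$ is admissible. Now apply Theorem~\ref{thm:main}, together with Lemmas~\ref{lem:mv} and~\ref{lem:triv}.
\end{proof}

\begin{proposition}
Both conclusions of Theorem~\ref{thm:surf} fail in general if $150$ is replaced by a number less than $2$.
\end{proposition}

\begin{proof}
Take $\bfP=(x,y,xy)$, any $s\geq19$, and the coefficients $(1,\dots,1,1-s)$. The solution $n_1=(1,0)$, $n_2=(-1,0)$, $n_3=\dots=n_s=0$ is nonsingular, so the system is locally soluble.

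Behrend's construction~\cite{Beh} gives a set $A_0\subset[N]$ of density at least $\exp(-C\sqrt{\log N})$ in which $x_1+\dots+x_{s-1}=(s-1)x_s$ has only constant solutions. Then $A=A_0\times A_0$ has density at least $\exp(-2C\sqrt{\log N})$ and contains only diagonal solutions to~\eqref{eq:syst}. In particular $\calN(A)\leq N^2$, whereas $ds-K=2s-4$.
\end{proof}

\appendix

\section{A local Kelley--Meka inequality}\label{sec:km}

The ideas in this appendix are known. We combine the sifting argument of Kelley and Meka~\cite{KM}, adapted to Bohr sets by Bloom and Sisask~\cite{BS}, with Croot--Sisask almost-periodicity~\cite{CS} and a local form of Chang's lemma~\cite{Chang,San}. Closely related statements appear in~\cite{FHHK,JLLOS}. We give a proof of the exact form that we need, starting from the following case of~\cite[Theorem~5.1]{SS}.

\begin{theorem}[Almost-periodicity]\label{thm:ap}
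Let $A_1,A_2,\Sigma,B_2$ be finite nonempty subsets of an abelian group, let $m\geq1$ be an integer, and let $R\geq2$. Suppose that $|A_2+B_2|\leq R|A_2|$ and $|A_1|\leq|\Sigma|\leq R|A_1|$. Then there is $X\subset B_2$ with $|X|\geq\exp(-Cm^2\log^2R)|B_2|$ such that
\[
|\mu_{A_1}*\mu_{A_2}(\Sigma-x)-\mu_{A_1}*\mu_{A_2}(\Sigma)|\leq1/10\qquad(x\in mX-mX).
\]
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:km}]
\emph{Sifting.} Let $g(x)=\E_{y\in Y}h(x-y)$. Then $\E_Yg=\Xi$, so $\E_Bg^J\geq(\Xi/e)^J$. Choose a regular set $B_1=B(t_1)$ with $t_1\in[c_1t/4D,c_1t/2D]$, and put $B^+=B+B_1$. Then $|B^++B_1|\leq2|B|$, and $B\subset B^++x'$ for every $x'\in B_1$. Hence
\[
\Omega:=\E_{x\in B^+,\,x'\in B_1}\,g(x+x')^J\geq\tfrac12(\Xi/e)^J .
\]
Let $\Sigma=\{x\in B^++B_1:g(x)\geq\Xi/100\}$. The pairs with $x+x'\notin\Sigma$ contribute at most $(\Xi/100)^J\leq\Omega/100$ to this average.

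Let $z\in B^+$ and $\vartheta\in[0,1]$ be independent and uniform. For $x'\in B_1$ we have
\[
g(x+x')=R_0\,\E_{z,\vartheta}\,1[h(x+z)>e^J\vartheta]\,1_Y(x'-z),\qquad R_0=e^J|B^+|/|Y|\leq2e^{2J}.
\]
Taking $J$ independent copies of $(z,\vartheta)$, we obtain random sets $A_1\subset B^+$ and $A_2\subset B_1$ with
\[
g(x+x')^J=R_0^J\,\E\,1_{A_1}(x)1_{A_2}(x')\qquad(x\in B^+,\ x'\in B_1).
\]
Let $\varrho$ be the density of $A_1\times A_2$ in $B^+\times B_1$. Let $\varrho'$ be the density in $B^+\times B_1$ of those pairs of $A_1\times A_2$ whose sum lies outside $\Sigma$. Then $\E\varrho=\Omega R_0^{-J}\geq e^{-CJ^2}$ and $\E\varrho'\leq\E\varrho/100$. So some outcome has $\varrho-10\varrho'\geq e^{-CJ^2}$. For this outcome,
\[
|A_1|\geq e^{-CJ^2}|\Sigma|,\qquad|A_2|\geq e^{-CJ^2}|B_1|,\qquad\mu_{A_1}*\mu_{A_2}(\Sigma)\geq9/10 .
\]
If $|A_1|>|\Sigma|$, keep only the $|\Sigma|$ points $x\in A_1$ for which $|(x+A_2)\cap\Sigma|$ is largest. The three inequalities remain true.

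\emph{Almost-periods.} Let $m=\lceil C'J^2\rceil$ and $n=\lceil C''J^8\rceil$, where $C'$ is large and $C''$ is large in terms of $C'$. Put $\eps=3^{-n}2^{-m}$. Choose an $\eps$-regular set $B_2=B(t_2)$ with $t_2\in[c_1t_1/2D,c_1t_1/D]$, so that $|A_2+B_2|\leq2|B_1|$. Theorem~\ref{thm:ap} gives a set $X\subset B_2$ with $|X|>2e^{-n/16}|B_2|$. The function
\[
\Psi(y)=\mu_{A_1}*\mu_{A_2}*(\mu_X*\mu_{-X})^{*m}(\Sigma-y)
\]
satisfies $\Psi(0)\geq4/5$. By Fourier inversion, Cauchy--Schwarz and Parseval's identity,
\begin{equation}\label{eq:Psi}
|\Psi(y)-\Psi(0)|\leq(|\Sigma|/|A_1|)^{1/2}\sup_\xi|\wh\mu_X(\xi)|^{2m}|e(\xi\cdot y)-1| .
\end{equation}

\emph{The large spectrum.} Let $\Delta=\{|\wh\mu_X|\geq1/2\}$. Call a sequence $\xi_1,\dots,\xi_j\in\Delta$ dissociated if $|\wh\mu_{B_2}(\sum e_i\xi_i)|\leq3^{-n}$ for all nonzero $(e_i)\in\{0,\pm1\}^j$.

We claim that there is no dissociated sequence of length $n$. Suppose that there is one, and choose $z_i$ of modulus $1$ with $z_i\wh\mu_X(\xi_i)\geq1/2$. The positive function
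\[
\prod_{i=1}^n\big(1+\tfrac14\operatorname{Re}z_ie(\xi_i\cdot x)\big)
\]
has mean at most $2$ on $B_2$, as one sees by expanding it. Since $\log(1+v)\geq v-v^2$ for $|v|\leq1/4$, Jensen's inequality shows that its mean on $X$ is at least $e^{n/16}$. This contradicts the lower bound for $|X|$.

Take a maximal dissociated sequence $\xi_1,\dots,\xi_j$, so that $j<n$. Adjoin these frequencies to $\phi$ to obtain $\phi'$. Choose a regular set $B'=B_q(\phi',t')$ with $t'\in[c_1\eps t_2/2D,c_1\eps t_2/D]$. This radius is in the required range.

Let $y\in B'$ and $\xi\in\Delta$. By maximality, some $\xi'=\xi+\sum e_i\xi_i$ with $e_i\in\{0,\pm1\}$ has $|\wh\mu_{B_2}(\xi')|>3^{-n}$. By $\eps$-regularity, $|\wh\mu_{B_2}(\xi')|\,|e(\xi'\cdot y)-1|\leq2\eps$. Therefore
\[
|e(\xi\cdot y)-1|\leq2\cdot3^n\eps+2\pi nt'\leq10\cdot2^{-m}.
\]
Outside $\Delta$ we have $|\wh\mu_X|^{2m}\leq4^{-m}$. So for $C'$ large,~\eqref{eq:Psi} gives $\Psi(y)\geq1/2$ for all $y\in B'$.

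Averaging over $y\in B'$, we find a translate of $B'$ at least half of which lies in $\Sigma$. The mean of $g$ on this translate is at least $\Xi/200$. Since $g$ is an average of translates of $h$, the proposition follows.
\end{proof}

\end{document}
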